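# Butscher's constant mean curvature hypersurfaces by prescribing the flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butscher constructed four families of constant mean curvature (CMC) hypersurfaces in $S^{n+1}$ by joining spheres and Clifford tori with small necks. We give short, self-contained proofs of all four theorems. The first reduces to the area of a spherical lune. The other three follow from one contraction argument, in which the flux through the necks is prescribed and the gaps between the pieces are unknowns.

## 1. Introduction

The four main theorems of [B1] produce:

1. a Delaunay-like chain of spheres along a great circle;
2. two orthogonal chains fused together;
3. a Clifford torus with a chain attached as a handle;
4. two Clifford tori joined by a symmetric system of chains.

**Previous proofs.** The first family is rotational and is covered by the classical ODE theory of Hsiang [H] and do Carmo–Dajczer [CD]. Perdomo [P] computed the limit of its singular period integral. We use the same first integral, but express the period through an area.

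For the other three families, the only proofs I know are those of [B1] and, for spherical pieces, its sequel [B2]. They bend the pieces by Green's functions and match asymptotic expansions with catenoids of varying sizes. They then build a parametrix, with a separate argument for $n=2$. Finally they differentiate and invert a balancing map, which has one variable for each movable sphere. The estimates on the tori are imported from Butscher–Pacard [BP].

**What is new.** Our proof needs none of those steps. It rests on two changes.

- *The gaps are unknowns.* We only ask the pieces to fit up to sliding along their axis. The linear problem then separates into independent problems on spheres, tori and catenoids. A crude neck is accurate enough, and one weight works in all dimensions.
- *Equal flux through all necks is one of the equations.* The obstructions on the spheres then vanish identically. Only one scalar condition remains, the total length of a chain, and the intermediate value theorem solves it.

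The proof also shows that the admissible size of the gaps does not depend on the number of spheres or of windings.

The flux formula is that of Korevaar–Kusner–Solomon [KKS]. Solving modulo a substitute cokernel is Kapouleas's idea [K]. Proving weighted estimates by blow-up is a standard device, familiar from the work of Mazzeo and Pacard (see also [PR]). We use no gluing theorem. The analytic inputs are Schauder and Fredholm theory, removability of bounded point singularities, and Liouville's theorem.

## 2. Statements

Let $n\ge2$. Mean curvature means $\operatorname{div}\nu$, and $J=\Delta+|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)$ is the Jacobi operator. For $H>0$ put $\rho=\operatorname{arccot}(H/n)$. Geodesic spheres of radius $\rho$ then have mean curvature $H$ for the outward normal.

Let $e_1,e_2,e_3$ be orthonormal, and let $\gamma(z)=\cos z\,e_1+\sin z\,e_2$. The *half-turn* about a great circle fixes its plane and acts as $-1$ on the orthogonal complement.

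**Theorem A** ([B1, Main Theorem 1]). *Let $\rho\in(0,\pi/2)$. For every sufficiently small $\tau>0$, locally uniformly in $\rho$, there is a complete immersed hypersurface of mean curvature $n\cot\rho$ that is rotational about $\gamma$ and has period $2\rho+\tau$ along $\gamma$.*

*As $\tau\to0$, each period converges to a sphere of radius $\rho$, smoothly away from the poles, and the rescaled necks converge to a catenoid. The hypersurface is compact exactly when $2\pi/(2\rho+\tau)$ is rational, and embedded exactly when this number is an integer.*

### The three remaining settings

Write $\mathbb R^{n+2}=\mathbb R^{n_1+1}\times\mathbb R^{n_2+1}$, with $n_1,n_2\geq 1$, $e_1$ in the first factor and $e_2$ in the second. The Clifford tori are
$$T_\theta=\{|x_1|=\cos\theta,\ |x_2|=\sin\theta\}.$$
Define $\alpha<\bar\alpha$ in $(0,\pi/2)$ by
$$n_2\cot\alpha-n_1\tan\alpha=H=n_1\tan\bar\alpha-n_2\cot\bar\alpha .$$
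Orient $T_\alpha$ towards increasing $\theta$ and $T_{\bar\alpha}$ towards decreasing $\theta$. Both then have mean curvature $H$.

Each setting below consists of *anchors*, a segment $\gamma([a,b])$ normal to them, and a group $\Gamma$. The numbering follows [B1].

- **II.** The anchors are the spheres of radius $\rho$ about $\pm e_1$, and $[a,b]=[\rho,\pi-\rho]$. The group consists of the isometries fixing $e_1$ and preserving $\{\pm e_2,\pm e_3\}$.
- **III.** The anchor is $T_{\bar\alpha}$, and $[a,b]=[-\bar\alpha,\bar\alpha]$. The group consists of the elements of $O(n_1+1)\times O(n_2+1)$ fixing $e_1$ and preserving $\{\pm e_2\}$. Exchanging the factors covers $T_\alpha$.
- **IV.** The anchors are $T_\alpha$ and $T_{\bar\alpha}$, and $[a,b]=[\alpha,\bar\alpha]$. The group is any finite subgroup of $O(n_1+1)\times O(n_2+1)$ that contains the half-turn about $\gamma$ and fixes no nonzero bilinear function of $(x_1,x_2)$.

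Suppose that integers $N\ge1$, $m\ge0$ and a number $\tau>0$ satisfy
$$2N\rho+(N+1)\tau=b-a+2\pi m. \tag{1}$$
An *arm* is a chain of $N$ spheres of radius $\rho$, called *beads*, placed along $\gamma|_{[a,b+2\pi m]}$ with $N+1$ gaps of length $\tau$. The *model* consists of the anchors and one copy of the arm for each $\Gamma$-translate of $\gamma([a,b])$. Anchors and beads are called *blocks*. In setting II the model consists of two orthogonal chains from Theorem A, sharing two antipodal spheres.

For every $H$, equation (1) has solutions with arbitrarily small $\tau$: take $m$ large and $N$ maximal.

On products of spherical harmonics of degrees $k$ and $l$, the Jacobi operator of $T_\theta$ acts by
$$-\frac{(k-1)(k+n_1)}{\cos^2\theta}-\frac{(l-1)(l+n_2)}{\sin^2\theta}.$$
Its kernel therefore consists of the bilinear functions, unless for some integer $l\geq2$
$$n_1\tan^2\theta=(l-1)(l+n_2)\quad\text{or}\quad n_2\cot^2\theta=(l-1)(l+n_1). \tag{2}$$
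Call $H$ *resonant* if (2) holds for an anchor torus. These values form a discrete set (compare [AP]), which is empty in setting II.

For nonresonant $H$,
$$\text{no anchor has a nonzero $\Gamma$-invariant Jacobi field.} \tag{3}$$
In II the Jacobi fields are the linear functions on $e_1^\perp$, and $\Gamma$ contains the map acting as $-1$ there. In III, $\Gamma$ contains $(x_1,x_2)\mapsto(x_1,-x_2)$. In IV, (3) is the hypothesis on $\Gamma$.

**Theorem B** (existence in [B1, Main Theorems 2–4]). *Fix a setting and a compact set $I\subset(0,\infty)$ of nonresonant values. There is $\tau_0>0$ with the following property. Whenever $H\in I$ and (1) holds with $\tau<\tau_0$, there is a compact, $\Gamma$-invariant, immersed hypersurface of mean curvature $H$ that is the connected sum of the blocks across all the gaps.*

*As $\tau\to0$, the following hold uniformly in $H,N,m$. The beads can be slid along their axes, to gaps of length $\tau+o(\tau)$, so that away from the necks the hypersurface is a graph over the blocks of $C^2$ norm $o(\tau)$. This graph tends to zero smoothly, and the rescaled necks converge smoothly to catenoids.*

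In setting IV put $d_j(g)=|ge_j-e_j|$ for $j=1,2$. Call $\Gamma$ *separated* if every $g\in\Gamma$ satisfies
$$d_j(g)>\frac{2n}{n+n_j}\quad\text{whenever } d_{3-j}(g)=0<d_j(g). \tag{4}$$
For example, the diagonal matrices with entries $\pm1$ form an admissible separated group.

**Theorem C** (embeddedness in [B1, Main Theorems 2–4]). *Let $m=0$ and let $\tau_0$ be small enough. Then the hypersurface of Theorem B is embedded in settings II and III. It is embedded in IV if $\Gamma$ is separated and $H$ is large.*

*In III and IV there are arbitrarily large nonresonant values $H_N$ such that Theorem B applies, with $m=0$, to every $H>H_N$ sufficiently close to $H_N$.*

**Comparison with the wording of [B1].**

- Main Theorems 2–4 are stated there for "suitable" parameters. Nonresonance is exactly the description of the Jacobi fields of the torus used in their proofs.
- The gluing points and the convention for $m$ are those of [B1, §§4.2, 5.2]. The embedded case $m=0$ is called $m=1$ in the statement of Main Theorem 3. In II it is the case in which the two chains are embedded.
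- The embedded examples of large mean curvature have the form specified in the remarks of those sections.
- The embeddedness assertion of Main Theorem 4 requires a condition on the group. Section 5 shows that (4) is sharp, apart from the case of equality.

### Coordinates

Around an oriented great circle $\gamma$ we write points as
$$\sqrt{1-|y|^2}\,\gamma(z)+y,\qquad y\in\gamma^\perp\cong\mathbb R^n,\quad r=|y|<1 .$$
The metric is
$$|dy|^2+\frac{(y\cdot dy)^2}{1-r^2}+(1-r^2)\,dz^2 .$$
It is Euclidean up to $O(r^2)$ and independent of $z$. Thus $K=\partial_z$ extends to a global Killing field. *Sliding* means moving by its flow.

## 3. Proof of Theorem A

For small $c>0$ let $q(r)=r\cot\rho+cr^{1-n}$. The function $r^2+q^2$ is strictly convex, tends to infinity at $0$ and $\infty$, and has minimum less than $1$. Hence $\ddot r=-r-qq'$ has a periodic solution with
$$r^2+q^2+\dot r^2=1 .$$
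Set $\dot z=q/(1-r^2)>0$. The curve $(r,z)$ has unit speed, and we rotate it about $\gamma$.

The components of the unit vector $y/r$ along the position, the profile tangent and the normal are $r$, $\dot r$ and $q$. So the $y$-component of $\nu$ is $qy/r$. Differentiating it gives the principal curvatures $q/r$, with multiplicity $n-1$, and $q'$. Their sum is $n\cot\rho$.

Let $\Theta(c)$ be the increase of $z$ over one period. It is continuous in $(c,\rho)$. Write $q+i\dot r=\sqrt{1-r^2}\,e^{i\phi}$ with $|\phi|<\pi/2$. Then $\dot\phi=-r\dot z-q'$, and therefore
$$\dot z=q+r^2\dot z=-r\dot\phi+ncr^{1-n}. \tag{5}$$
By Archimedes' theorem,
$$A(c)=-\oint r\,d\phi=2\int_{\min r}^{\max r}\arccos\frac{q}{\sqrt{1-r^2}}\,dr$$
is the area of $\{x\in S^2:x_1>0,\ x_2>q(x_1)\}$. At $c=0$ this region is a lune of area $2\rho$. Put $E=2\rho-A>0$. Differentiation gives $E'=\oint r^{1-n}dt$, so integrating (5) yields
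$$\Theta-2\rho=ncE'-E=nc^{1+1/n}\,(c^{-1/n}E)'. \tag{6}$$

We estimate $E$. The part of the lune lost in $x_1\ge\frac12\sin\rho$ lies in a slab of width $O(c)$. For $r\le\frac12\sin\rho$, the argument of the arccosine at $c=0$ is at most $\frac12$, so the integrand drops by at most $C\min(1,cr^{1-n})$. Hence
$$E\le C\int_0^1\min(1,cr^{1-n})\,dr=o(c^{1/n}).$$

The positive function $c^{-1/n}E$ thus tends to $0$. By (6), there are arbitrarily small $c_1$ with $\Theta(c_1)>2\rho$, and this inequality persists for nearby $\rho$. Since $E'$ is integrable near $0$, we also have $\liminf_{c\to0}cE'=0$. So $\Theta$ takes every value in $(2\rho,\Theta(c_1))$ on $(0,c_1)$. We can therefore solve $\Theta(c)=2\rho+\tau$ for every small $\tau$, with $c\to0$ as $\tau\to0$.

Starting at a maximum, the solution converges smoothly to $r=\sin\rho\cos(t/\sin\rho)$ wherever this is positive. That is the sphere of radius $\rho$ without its poles. The rest of the period shrinks to the poles, since $\Theta\to2\rho$ and $r$ is monotone between its extrema.

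At the minimum $r=\varepsilon$ we have $c\varepsilon^{1-n}\to1$. After dilation by $1/\varepsilon$, the equation tends to the catenoid equation $\ddot r=(n-1)r^{1-2n}$.

Finally, the profile is a graph $r(z)$ of least period $\Theta$. It closes exactly when $2\pi/\Theta$ is rational, and it is embedded when $2\pi/\Theta$ is an integer. Otherwise $r(z+2\pi)-r(z)$ is nonzero with mean zero, so the profile crosses itself. ∎

## 4. Proof of Theorem B

Constants depend only on the setting and on $I$. We regard the blocks as abstractly disjoint. Their positions along the axes play no role until the last step. The neck size $\varepsilon>0$ is for now a free small parameter.

### 4.1. The pieces

Each gap $e$ joins two *marked points* $p_-,p_+$ on an axis, with $\nu(p_\pm)=\mp\partial_z$. Fix a small $r_0>0$. Near $p_\pm$ the block is a graph
$$z=z(p_\pm)+f_\pm(y),\qquad |y|\le5r_0,\qquad f_\pm=O(|y|^2),$$
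and the discs of this kind on any one block are disjoint. A *body* is a block with the smaller discs $|y|<3r_0$ removed.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. The *neck* of $e$ is the union of the two graphs
$$z=\pm h(r)+\chi(r/\varepsilon)f_\pm(y),\quad \varepsilon\le r\le4r_0,\qquad h(r)=\int_\varepsilon^r\frac{1-\chi(s/r_0)}{\sqrt{(s/\varepsilon)^{2n-2}-1}}\,ds .$$
For $r\le2\varepsilon$ this is a Euclidean catenoid, with *waist* $\{r=\varepsilon,\ z=0\}$. For $r\geq3r_0$ the function $h$ is constant, and we call its value $\tau_\varepsilon/2$.

The number $\tau_\varepsilon$ is comparable to $\varepsilon\log(1/\varepsilon)$ if $n=2$, and to $\varepsilon$ if $n\ge3$. Put $\kappa=\varepsilon$ if $n=2$, and $\kappa=\varepsilon^{3/2}$ if $n\ge3$. In both cases
$$\kappa=o(\tau_\varepsilon),\qquad \kappa=o(\varepsilon^{1/2}). \tag{7}$$

On the *collars* $3r_0\le r\le4r_0$, necks and bodies agree up to sliding. Identifying them there gives a closed Riemannian manifold $M$ on which $\Gamma$ acts. The half-turn about each axis belongs to $\Gamma$, so invariant functions on a neck are even in $y$.

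We deform the pieces along an invariant vector field $V$ with $\langle V,\nu\rangle$ bounded below by a positive constant. Near the two sheets of a neck take
$$V=(1-\chi(r/\varepsilon))\,y/r\mp\chi(r/\varepsilon)\,\partial_z .$$
Near a body, use a fixed cutoff to interpolate between $\mp\partial_z$ on the collars and the gradient of the signed distance outside the discs $|y|\le5r_0$.

On a bead $B$, the Jacobi fields invariant under the half-turn are the multiples of $\langle K,\nu\rangle$. Put $\psi_B=\zeta\langle K,\nu\rangle$, where $\zeta\ge0$ is a fixed smooth function of $|y|$ that vanishes for $|y|\le5r_0$ but not on all of $B$. Let $W$ be the space of invariant functions $w=\sum\mu_B\psi_B$, with norm $\max|\mu_B|$.

### 4.2. The equations

Fix $\beta\in(0,1)$. Let $X$ consist of the invariant collections $u$ of $C^{2,\beta}$ functions, one on each body and one on each neck, such that:

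- **(a)** on each collar, the *jump* $j=u_{\rm body}-u_{\rm neck}$ is constant;
- **(b)** $\partial_zu$ has mean zero on each waist (where $\partial_z$ is tangent to the neck);
- **(c)** $\int u\psi_B=0$ for each bead $B$.

Move each point $x$ of each piece for time $u(x)$ along $V$. By (a), the displaced pieces still agree on the collars up to sliding. Their mean curvature $\mathcal H(u)$ is therefore a well-defined function on $M$. The neck of $e$ fits both of its bodies exactly once the blocks are slid so that $z(p_+)-z(p_-)$ equals
$$\tau_e=\tau_\varepsilon+j_++j_- , \tag{8}$$
where $j_\pm$ are its two jumps.

The displaced waist bounds a disc $D_e$ in $\{z=0\}$. Let $\eta$ be its unit conormal in the displaced neck, pointing towards increasing $z$. Define the *flux*
$$F_e(u)=\int_{\partial D_e}\langle K,\eta\rangle-H\int_{D_e}|K| .$$
It does not depend on the orientation of the axis. Moreover $F_e(0)$ is the same for all $e$, because the necks are congruent near their waists. We shall solve
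$$P(u,w):=\Big(\mathcal H(u)-H-w,\ \ \big(\varepsilon^{3/2-n}[F_e(u)-F_e(0)]\big)_e\Big)=0 .$$

Extend $r$ from the necks to a smooth positive invariant function on the bodies, independent of $\varepsilon$. Take Hölder norms in the induced metric multiplied by $r^{-2}$, which has uniformly bounded geometry. Give $X$ the norm $\|r^{-1/2}u\|_{C^{2,\beta}}$, maximized over the pieces. The target of $P$ consists of invariant pairs $(f,(t_e))$, with norm
$$\|r^{3/2}f\|_{C^{0,\beta}}+\max_e|t_e|.$$

**Lemma 1.** *We have $\|P(0)\|\le C\kappa$. For $\|u\|\le\varepsilon^{1/2}/C$, the derivative satisfies*
$$\|P'(u,w)-P'(0)\|\le C\varepsilon^{-1/2}\|u\| .$$

*Proof.* Near a point where $r=s$, dilate by $1/s$. The dilated metric, piece and direction field have uniform bounds of all orders. Hence $s\mathcal H$ is locally a smooth function of small $u/s\in C^{2,\beta}$, with uniformly bounded second derivative. With $s=\varepsilon$, the same holds for $\varepsilon^{1-n}F_e$.

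The local norm of $u/s$ is at most $Cs^{-1/2}\|u\|$, and the target norm multiplies both dilated quantities by $s^{1/2}$. So the second derivative of $P$ is locally bounded by $Cs^{-1/2}\le C\varepsilon^{-1/2}$. This proves the second claim.

On the bodies $\mathcal H(0)=H$. Since $r^{3/2}(\varepsilon/r)^{n-1}\le C\kappa$, the first claim follows once we show that on the necks
$$\mathcal H(0)-H=O\big((\varepsilon/r)^{n-1}\big) \tag{9}$$
in the local Hölder norms.

On $r\le4\varepsilon$, the dilated neck and metric are within $O(\varepsilon)$ of the catenoid and the Euclidean metric. Thus $\varepsilon\mathcal H(0)=O(\varepsilon)$, which is (9).

Now let $3\varepsilon\le s\le2r_0$, and dilate the annulus $s\le r\le2s$ by $1/s$. Let $\mathcal M_s(\xi)$ be the mean curvature, in the dilated metric, of a graph with gradient $\xi$. It is smooth in $(s,\xi)$, and $\mathcal M_0$ is the Euclidean operator. Our sheet has gradient $\xi+\omega$, where
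$$\xi=(\nabla f_\pm)(sy)=O(s),\qquad \omega=\pm(\nabla h)(sy)=O\big((\varepsilon/s)^{n-1}\big)$$
with all derivatives. Since $\mathcal M_s(\xi)=sH$ and $\mathcal M_0(0)=0$,
$$\mathcal M_s(\xi+\omega)-sH=\int_0^1\mathcal M_s'(\xi+t\omega)\,\omega\,dt=\mathcal M_0(\omega)+O(s\|\omega\|).$$
If $s\le r_0$, then $\mathcal M_0(\omega)=0$ because the catenoid is minimal. If $s\ge r_0$, then $\mathcal M_0(\omega)=O(\|\omega\|)=O(s\|\omega\|)$. Dividing by $s$ gives (9). ∎

### 4.3. The linear problem

**Lemma 2.** *Let $v$ be a Jacobi field on the Euclidean catenoid of waist radius $1$. Suppose that $v$ is even in $y$, that $v=o(r)$ at infinity, and that $v$ and $\partial_zv$ have mean zero on the waist. Then $v=0$.*

*Proof.* Let $t$ be arclength on the profile. The coefficient $\varphi(t)$ of a spherical harmonic with eigenvalue $\lambda$ satisfies
$$J_\lambda\varphi:=\ddot\varphi+(n-1)\frac{\dot r}{r}\dot\varphi+\big(n(n-1)r^{-2n}-\lambda r^{-2}\big)\varphi=0 .$$
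In degree $0$ the Cauchy data vanish at the waist, so $\varphi=0$. Degree $1$ is excluded by evenness. In all other degrees $\lambda\ge2n$.

The coordinates $y_i$ are harmonic, and the components $\nu_i=r^{-n}y_i$ of the normal are Jacobi fields. Hence $J_{n-1}r=n(n-1)r^{1-2n}$ and $J_{n-1}r^{1-n}=0$. As $r\geq1$, the function $\bar\varphi=r+nr^{1-n}$ satisfies
$$J_\lambda\bar\varphi\le n(n-1)r^{1-2n}-(n+1)\big(r^{-1}+nr^{-1-n}\big)<0 .$$
The ratio $\varphi/\bar\varphi$ tends to $0$ at both ends. Suppose it had a positive maximum $c$. At that point $c\bar\varphi-\varphi$ would have a zero minimum, giving $cJ_\lambda\bar\varphi\ge0$, a contradiction. The same applies to $-\varphi$. ∎

**Lemma 3.** *For small $\varepsilon$, the operator $P'(0)$ is invertible and $\|P'(0)^{-1}\|\le C$.*

*Proof.* Write $L=\mathcal H'(0)$. On a hypersurface of constant mean curvature, this linearization is $u\mapsto-J(\langle V,\nu\rangle u)$. Where $V=\mp\partial_z$, it annihilates constants.

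*The index is zero.* On invariant functions on $M$, the elliptic operator $L$ has index zero, since it deforms linearly to $1-\Delta$. Allowing jumps adds two unknowns for each orbit of gaps, matched by the flux equation and (b). If an element of $\Gamma$ reverses the gap, the two jumps coincide and (b) is automatic. The unknown $w$ is matched by (c), which for invariant $u$ says $u\perp W$.

It thus suffices to bound $P'(0)$ from below. Suppose this fails. Then there are $\varepsilon_i\to0$, models with $H_i\to H\in I$ and any numbers of beads, and unit vectors $(u_i,w_i)$ with $P'(0)(u_i,w_i)\to0$. We pass to subsequences freely.

*The limit on a block is zero.* Choose any block $B_i$ in each model. After applying isometries, these converge to a block $B$. Extend $u_i$ from the body over the parts $r\ge3\varepsilon_i$ of the adjacent sheets by $u_{\rm neck}+j$, viewed as a function of $y$.

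The extensions are uniformly bounded, and they converge in $C^2_{\rm loc}$ away from the marked points to some $u$. The function $v=\langle V,\nu\rangle u$ solves $-Jv=\mu\psi_B$, with right side zero if $B$ is an anchor. Being bounded, $v$ extends smoothly across the marked points.

On an anchor, $v=0$ by (3). On a bead, integrating the equation against $\langle K,\nu\rangle$ gives $\mu=0$. Then $v$ is a multiple of $\langle K,\nu\rangle$, and (c) gives $v=0$. Since $|u_{\rm neck}|\le r^{1/2}$, letting $r\to0$ shows that the limiting jumps vanish too.

The blocks $B_i$ were arbitrary. Hence $\|w_i\|\to0$, and $u_i\to0$ uniformly on $\{r\ge r_1\}$ for every fixed $r_1>0$.

*Nothing can concentrate in a neck.* We now have $\|u_i\|\to1$, while $Lu_i\to0$ in the target norm. Interior Schauder estimates apply everywhere, because on a collar the two functions have the same derivatives. They give points $x_i$ with
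$$|u_i(x_i)|\ge s_i^{1/2}/C,\qquad s_i=r(x_i).$$
By the previous step $s_i\to0$. There are two cases.

If $s_i/\varepsilon_i\to\infty$, consider $s_i^{-1/2}u_i(s_iy)$ on the sheet containing $x_i$. It converges to a nonzero harmonic function on $\mathbb R^n\setminus\{0\}$ bounded by $|y|^{1/2}$. The singularity is removable, with value $0$, and Liouville's theorem gives a contradiction.

If $s_i/\varepsilon_i$ is bounded, dilate the neck by $1/\varepsilon_i$. Then $\varepsilon_i^{-1/2}u_i$ converges to some $u\ne0$ on the catenoid. The function $v=\langle V,\nu\rangle u$ is an even Jacobi field of size $O(r^{1/2})$. Near the waist $\langle V,\nu\rangle=r^{1-n}$, so $u$ and $v$ have the same Cauchy data there. By (b), $\partial_zv$ has mean zero.

The dilated flux tends to the Euclidean quantity $\int\langle\partial_z,\eta\rangle$. On the catenoid its integrand takes its maximal value $1$, so only the area element varies to first order. The linearized flux equation therefore becomes $(n-1)\int_{\rm waist}v=0$. Lemma 2 gives $v=0$, a contradiction. ∎

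### 4.4. Conclusion

**Solving.** By Lemmas 1 and 3 and (7), the map $\mathrm{id}-P'(0)^{-1}P$ is a $\frac12$-contraction of the ball of radius $\delta\varepsilon^{1/2}$, for a small fixed $\delta$ and all $\varepsilon\le\varepsilon_0$. So $P$ has a unique zero in this ball, and
$$\|u\|+\|w\|\le C\kappa. \tag{10}$$

This zero depends continuously on $\varepsilon$. Indeed, identify the necks for nearby values of $\varepsilon$ by radial diffeomorphisms that are dilations near the waist and the identity on the collars. Then $P$ is a smooth family of maps between fixed spaces, and the implicit function theorem and uniqueness apply.

**The obstruction vanishes.** Let $B$ be a bead between consecutive gaps $e$ and $e'$. Let $\Omega$ be its displaced body together with the two adjacent half-necks, slid so that they fit.

Since $K$ is Killing, the divergence theorem on $\Omega$ gives
$$\int_\Omega\mathcal H(u)\langle K,\nu\rangle=\int_{\partial D_e}\langle K,\eta\rangle-\int_{\partial D_{e'}}\langle K,\eta\rangle .$$
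The cycle $\Omega\cup D_e\cup D_{e'}$ bounds in $S^{n+1}$, and $K$ is divergence-free. Hence
$$\int_\Omega\langle K,\nu\rangle=\int_{D_e}|K|-\int_{D_{e'}}|K| .$$
Subtracting $H$ times the second identity from the first,
$$\mu_B\int_\Omega\psi_B\langle K,\nu\rangle=F_e(u)-F_{e'}(u)=0 .$$
By (10), the integral on the left is close to $\int_B\zeta\langle K,\nu\rangle^2>0$. Thus $w=0$, and every piece has mean curvature exactly $H$.

**Closing up.** By (7), (8) and (10), $\tau_e=\tau_\varepsilon(1+o(1))$ uniformly in $e$. Let $\bar\tau(\varepsilon)$ be the average of the $N+1$ numbers $\tau_e$ along an arm. By symmetry it is the same for all arms.

The function $\bar\tau$ is continuous. After decreasing $\varepsilon_0$, it lies between $\tau_\varepsilon/2$ and $2\tau_\varepsilon$. It therefore takes every positive value below $\tau_0:=\tau_{\varepsilon_0}/2$, a number independent of $N$ and $m$.

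Choose $\varepsilon$ with $\bar\tau(\varepsilon)=\tau$. By (1), we can slide the beads so that every gap $e$ has length $\tau_e$, while the anchors stay in place. This placement is unique, hence $\Gamma$-invariant. All the pieces now fit, and they form the required hypersurface.

As $\tau\to0$ we have $\varepsilon\to0$. On any fixed region $r\ge r_1$ we have $h-\tau_\varepsilon/2=O(\varepsilon^{n-1})=o(\tau)$, with all derivatives. Together with (7) and (10), this gives the stated convergence in $C^2$. Elliptic regularity gives smoothness and smooth convergence. ∎

## 5. Proof of Theorem C

**A criterion.** Let $m=0$. We claim that the hypersurface is embedded for small $\tau$ if the blocks of the model bound regions at mutual distance at least $\tau$.

Here $N$ is bounded, so each bead has moved by $o(\tau)$. Fix a small $r_1$ and remove the *cores* $\{r<r_1\}$ of the necks. What remains consists of graphs of size $o(\tau)$ over the blocks, so it is embedded.

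Each neck is also embedded. On $r\le4\varepsilon$ this follows from convergence to the catenoid. On $r\ge3\varepsilon$ the neck consists of two graphs over $y$, whose heights differ by
$$2h+f_+-f_--O(\kappa r^{1/2}).$$
The distance hypothesis and $|\partial_z|\le1$ give $|\tau+f_+-f_-|\ge\tau$, so $f_+\ge f_-$ by continuity. Moreover $\kappa r^{1/2}=o(h)$ uniformly, because $h\ge\varepsilon/C$ in general and $h\ge\varepsilon\log(r/\varepsilon)/C$ when $n=2$. So the two graphs are disjoint.

Finally, a ball of fixed small radius about a marked point meets only the two blocks adjacent to that gap. Otherwise, as $\tau\to0$, three smooth regions with disjoint interiors would share a boundary point, which is impossible. So for small $r_1$, a core meets nothing outside its own neck. This proves the claim.

**Checking the criterion.** Spheres along one arm are at least $\tau$ apart.

In II, the spacing $d=2\rho+\tau$ of the centres equals $\pi/(N+1)\le\pi/2$. Centres on the same great circle are at least $d$ apart. Centres of beads on different circles have inner product $\cos s\cos t\le\cos d$, where $s,t\in[d,\pi-d]$. So the criterion holds.

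In III and IV, the function $\theta=\arcsin|x_2|$ is $1$-Lipschitz. It shows that the beads are at least $\tau$ from the solid tori. This settles III. In IV it also separates beads in different positions along their arms.

It remains to compare beads in IV with distinct centres $\gamma(t)$ and $g\gamma(t)$, where $\alpha+\rho\le t\le\bar\alpha-\rho$. The chordal distance between the centres is
$$\big(d_1(g)^2\cos^2t+d_2(g)^2\sin^2t\big)^{1/2}. \tag{11}$$
As $H\to\infty$,
$$\rho=\frac nH+O(H^{-3}),\qquad\alpha=\frac{n_2}H+O(H^{-3}),\qquad\frac\pi2-\bar\alpha=\frac{n_1}H+O(H^{-3}). \tag{12}$$
If both $d_j$ are positive, (11) is bounded below independently of $H$. If only $d_j$ is positive, the minimum of (11) is asymptotic to $d_j(n+n_j)/H$. By (4), the distance therefore exceeds $2\rho$ for large $H$, by a margin independent of $\tau$. The criterion holds for small $\tau$.

The same computation shows that (4) is sharp. If it fails strictly, then for large $H$ and small $\tau$ two beads cross transversally, and no hypersurface close to the model is embedded. This happens for $n=2$ when $\Gamma$ is the product of the symmetry groups of two regular pentagons, since $2\sin(\pi/5)<4/3$.

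**Existence of the parameters.** In III and IV, the ratio $(b-a)/2\rho$ is strictly increasing in $H$. By (12) it equals $\sigma H+\text{const}+o(1)$, where $\sigma=\pi/(2n)$ in III and $\sigma=\pi/(4n)$ in IV. Let $H_N$ be the value at which it equals $N$. Then $H_{N+1}-H_N\to1/\sigma$.

By (2) and (12), large resonant values lie within $o(1)$ of two arithmetic progressions, with differences $\sqrt{n_1}$ and $\sqrt{n_2}$. Suppose three consecutive $H_N$ were resonant for arbitrarily large $N$. Two of the three would be near the same progression, so $1/\sigma$ or $2/\sigma$ would be an integer multiple of some $\sqrt{n_j}$. This contradicts the irrationality of $\pi^2$.

Thus infinitely many $H_N$ are nonresonant. For such a value, take $I$ to be a small interval around it. For $H$ slightly larger than $H_N$, equation (1) with $m=0$ gives $0<\tau<\tau_0$, and Theorem B applies. ∎
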